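\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Ric}{\mathrm{Ric}}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Heat kernel and Li-Yau estimates]{Sharp heat kernel lower bounds and Li-Yau estimates on smooth metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35K08; Secondary 53C21, 58J35.}
\keywords{Bakry-\'Emery Ricci curvature, heat kernel, Li-Yau gradient estimate, Harnack inequality.}

\begin{abstract}
We prove local Gaussian bounds for the $f$-heat kernel that involve only a lower bound of $\Ric_f$ and the oscillation $A$ of $f$. The leading term of the lower bound is that of the space form, and each of its three error terms has the optimal order in $A$. The main tool is a local Li-Yau gradient estimate with effective dimension comparable to $n+A$, which requires no bound on $\nabla f$. When $\Ric_f\ge0$, we show that the Li-Yau inequality with coefficient one is equivalent to the Laplacian comparison theorem, up to an absolute factor in the dimension.
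\end{abstract}
\maketitle

\section{Introduction}

Under a lower Ricci curvature bound, the gradient estimate of Li and Yau \cite{LY} yields heat kernel bounds with the correct Gaussian constant. Moser iteration applies to many more operators, but it loses this constant in the lower bound. In this paper we obtain the gradient estimate in a weighted setting where the Bochner formula contains no dimension, and we use it to determine how the lower bound for the heat kernel depends on the weight.

Throughout, $(M,g,e^{-f}dv)$ is a complete, connected, noncompact smooth metric measure space of dimension $n\ge2$. We write $d\mu=e^{-f}dv$, $V_f(B)=\mu(B)$,
\[
\Delta_f=\Delta-\nabla f\cdot\nabla,\qquad \Ric_f=\Ric+\nabla^2f,\qquad \osc f=\sup f-\inf f.
\]
A \emph{solution} means a solution of the $f$-heat equation $\partial_tu=\Delta_fu$, and $H(x,y,t)$ is the minimal heat kernel of $\Delta_f$ with respect to $\mu$.

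If $\Ric_f-\frac1m df\otimes df$ is bounded below for some $0<m<\infty$, the Li-Yau method works in dimension $n+m$; see X.-D. Li \cite{XL} and Y. Li \cite{YL}. For $\Ric_f\ge-(n-1)K$, J.-Y. Wu and P. Wu \cite{WW}, following Munteanu and Wang \cite{MW}, pointed out that this method meets obstacles even under strong restrictions on $f$. They used Moser iteration instead. With $A_0=\sup_{B_o(3R)}|f|$, $A'=\sup_{B_o(3R)}|\nabla f|$ and $d=d(x,y)$, their main theorem states that
\begin{equation}\label{old}
\frac{c_4e^{-c_5(A'^2+K)t}}{V_f(B_x(\sqrt t))}\,e^{-\frac{d^2}{c_6t}}\le H(x,y,t)\le
\frac{c_1e^{c_2A_0+c_3(1+A_0)\sqrt{Kt}}}{\sqrt{V_f(B_x(\sqrt t))V_f(B_y(\sqrt t))}}\,e^{-\frac{d^2}{(4+\epsilon)t}}
\end{equation}
for $x,y\in B_o(R/2)$ and $t<R^2/4$. They also found a lower bound that is free of $A'$ but doubly exponential in $A_0$ \cite[Theorem 1.4]{WW}, and they asked for a sharp one \cite[Remark 1.2]{WW}. Our main theorem answers this question.

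\begin{theorem}\label{main}
Let $x,y\in M$, $d=d(x,y)$, $R>0$ and $K,A\ge0$. Assume that $\Ric_f\ge-(n-1)K$ and $\osc f\le A$ on $B_z(2R)$, for each point $z$ of some minimal geodesic from $x$ to $y$. For every $\epsilon>0$ there is a constant $C=C(n,\epsilon)$ such that, for all $t>0$,
\begin{equation}\label{lower}
\begin{split}
H(x,y,t)\ge\frac1{V_f(B_x(\sqrt t))}\exp\bigg[&-(1+\epsilon)\frac{\big(d+(n-1)\sqrt K\,t\big)^2}{4t}\\
&-C\Big(1+A+\sqrt{AK}\,d+\frac{(1+A)^2t}{R^2}\Big)\bigg],
\end{split}
\end{equation}
and, for $0<t\le R^2$,
\begin{equation}\label{upper}
H(x,y,t)\le\frac{e^{C(1+A+\sqrt{Kt})}}{\sqrt{V_f(B_x(\sqrt t))V_f(B_y(\sqrt t))}}\exp\Big(-\frac{d^2}{(4+\epsilon)t}\Big).
\end{equation}
\end{theorem}

The lower bound is sharp term by term. Its leading term is the exponent of the heat kernel of the space form of curvature $-K$. In every dimension $n\geq2$, none of the coefficients $A$, $\sqrt A$, $A^2$ in the three error terms can be replaced by one of smaller order as $A\to\infty$; see Section \ref{sharp}.

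Theorem \ref{main} contains \eqref{old}. Indeed, for $x,y\in B_o(R/2)$ its hypothesis holds with $A=2A_0$. It also holds with $A=4$ and $\min\{R,1/A'\}$ in place of $R$, and this gives the lower bound in \eqref{old} with any $c_6<4$.

The proof rests on the following gradient estimate and Harnack inequality.

\begin{theorem}\label{LYthm}
Assume that $\Ric_f\ge-(n-1)K$ and $\osc f\le A$ on $B_o(2R)$, and put
\[
N=n+4A,\qquad \beta^2=N(n-1)K+N^2/R^2.
\]
There is an absolute constant $c$ such that every positive solution $u$ on $B_o(2R)\times(0,T)$ satisfies
\begin{equation}\label{LYeq}
(1-\epsilon)\frac{|\nabla u|^2}{u^2}-\frac{\partial_tu}u\le c\Big(\frac Nt+\frac{\beta^2}\epsilon\Big)
\end{equation}
on $\overline B_o(3R/2)\times(0,T)$, for all $0<\epsilon<1$. If $x,y$ are joined by a minimal geodesic in $\overline B_o(3R/2)$, $d=d(x,y)$ and $0<s<t<T$, then
\begin{equation}\label{Har}
\log\frac{u(x,s)}{u(y,t)}\le\frac{d^2}{4(t-s)}+c\Big(N\log\frac ts+\beta d+\beta^2(t-s)\Big).
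\end{equation}
\end{theorem}

The bound on $f$ enters Theorem \ref{LYthm} only through the Laplacian comparison theorem. For nonnegative curvature this leads to a characterization.

\begin{corollary}\label{equiv}
Let $\Ric_f\ge0$ on $M$, and consider the following statements.
\begin{itemize}
\item[$(a_N)$] $\Delta_f\,d^2(z,\cdot)\le2N$ in the sense of distributions, for all $z\in M$.
\item[$(b_N)$] $\dfrac{|\nabla u|^2}{u^2}-\dfrac{\partial_tu}u\le\dfrac N{2t}$ for all positive solutions on $M\times(0,T)$.
\end{itemize}
Then $(b_N)$ implies $(a_N)$, and $(a_N)$ implies $(b_{cN})$ for an absolute constant $c$. In particular, $(b_{c(n+4A)})$ holds if $\osc_Mf\le A$.
\end{corollary}

The order $n+A$ is again optimal, by Example \ref{cigar}.

Let us compare these results with other work. W.-Q. Li and Z. Zhang \cite{LZ} extended the iteration of \cite{WW} to further curvature conditions, and proved a Li-Yau type estimate on compact manifolds under an $L^p$ bound on $\nabla f$. Song and L. Wu \cite{SW} proved Li-Yau bounds for $\Delta_f$ on closed manifolds. The result closest to Theorem \ref{LYthm} is due to Baudoin and Yang \cite{BY}. They show that volume doubling and a weak Bakry-\'Emery estimate imply a bound on $|\nabla\log u|^2-\alpha\,\partial_t\log u$ for \emph{some} $\alpha$ depending on the data. This covers bounded $f$, but it gives neither $\alpha$ close to $1$, which is needed for the Gaussian constant, nor the optimal dependence on $A$.

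\begin{remark}
We do not determine the best constant $c$, so for $A=0$ we recover the Li-Yau inequality only up to an absolute factor. We also make no sharpness claim for \eqref{upper}. Under a global curvature bound, its numerator can be replaced by $e^{C(1+Kt)}$; see Gong and Wang \cite{GW} and Tamanini \cite{Ta}.
\end{remark}

We prove Theorem \ref{LYthm} by self-improvement. On a bounded set the estimate holds with some finite constant $\Lambda$ in place of $cN$. A barrier turns it into a Harnack inequality whose error is much smaller than $\Lambda$, provided $\Lambda\gg N$. We test this inequality against the product of $u$ and a backward Dirichlet heat kernel, and apply the estimate with constant $\Lambda$ to both factors. The result is the same estimate with constant $0.95\Lambda$. Such products appear in the semigroup and stochastic proofs of the classical estimate \cite{BL,AT}, and the Fisher information term that arises is familiar from Schr\"odinger bridges \cite{CGP}.

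Section \ref{comparison} contains comparison results and two lemmas on the heat equation. In Section \ref{gradient} we prove Theorem \ref{LYthm}, and in Section \ref{kernel} we prove Theorem \ref{main} and Corollary \ref{equiv}. The examples are in Section \ref{sharp}. The letter $c$ denotes absolute constants, which may change from line to line.

\section{Comparison theorems and a barrier}\label{comparison}

Given $K$ and $A$, we set
\begin{equation}\label{notation}
\kappa=(n-1)K,\quad N=n+4A,\quad a=(n-1)\sqrt K,\quad b=\sqrt{(N-1)\kappa},
\end{equation}
so that $b^2=a^2+4A\kappa$. The first lemma is a variant of the comparison theorems of Wei and Wylie \cite{WeW} and N. Yang \cite{Ya}. We include the proof because we need these particular constants.

\begin{lemma}\label{comp}
Assume that $\Ric_f\ge-\kappa$ and $\osc f\le A$ on $B_z(R)$, and let $r=d(z,\cdot)$. Then
\begin{equation}\label{lap}
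\Delta_fr\le\frac{N-1}r+b
\end{equation}
on $B_z(R)\setminus\{z\}$ in the sense of distributions. Moreover, for $0<r_1\le r_2\le R$,
\begin{equation}\label{vol}
\frac{V_f(B_z(r_2))}{V_f(B_z(r_1))}\le e^{2A}\Big(\frac{r_2}{r_1}\Big)^ne^{a(r_2-r_1)}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $0\le f\le A$ on the ball. Along a geodesic from $z$, before the cut point, put $m=\Delta r$ and $m_f=m-f'$. The Riccati inequality gives $m_f'\le\kappa-m^2/(n-1)$. Let $\varphi=\sinh(kr)/k$, with $\varphi=r$ if $k=0$. Then
\[
(\varphi^2m_f)'\le(n-1)\varphi'^2+\kappa\varphi^2-(\varphi^2)'f',
\]
and integration by parts yields
\begin{equation}\label{ric}
\varphi^2m_f\le\int_0^r\big[(n-1)\varphi'^2+\kappa\varphi^2\big]-(\varphi^2)'f+\int_0^r(\varphi^2)''f.
\end{equation}

First take $k^2=\kappa/(N-1)$. Since $0\le(\varphi^2)''\le4\varphi'^2$, the right side of \eqref{ric} is at most $(N-1)\int_0^r(\varphi'^2+k^2\varphi^2)=(N-1)\varphi\varphi'$. As $\varphi'/\varphi\le1/r+k$, we get \eqref{lap} off the cut locus, and hence, as usual, in the sense of distributions.

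Next take $k=\sqrt K$ and $\omega=\int_r^\infty\varphi^{-2}$. Then $\omega\cdot(\varphi^2)'=1+e^{-2kr}$, so $F=\omega\int_0^r(\varphi^2)''f$ takes values in $[0,2A]$. By \eqref{ric},
\[
m_f-(n-1)\varphi'/\varphi\le-F'+(1+e^{-2kr})'f\le-F'.
\]
Let $J$ be the density of $\mu$ in polar coordinates, extended by zero beyond the cut locus. It follows that $(J/\varphi^{n-1})(s_2)\le e^{2A}(J/\varphi^{n-1})(s_1)$ whenever $s_1\le s_2$. Hence the left side of \eqref{vol} is at most $e^{2A}\int_0^{r_2}\varphi^{n-1}/\int_0^{r_1}\varphi^{n-1}$. Since $e^{-kr}\varphi/r$ is nonincreasing, \eqref{vol} follows.
\end{proof}

The next lemma compares a solution with a radial subsolution, in the spirit of Cheeger and Yau \cite{CY}. Note that $u=e^{-w}$ is a solution exactly when
\[
\partial_tw=\Delta_fw-|\nabla w|^2.
\]

\begin{lemma}\label{barrier}
Assume that $r=d(z,\cdot)$ satisfies \eqref{lap} on $B_z(3\ell)$, for some $N\ge1$ and $b\ge0$. Let $u=e^{-w}$ be a positive solution on $\overline B_z(3\ell)\times[0,\tau]$ with $w(\cdot,0)\le r^2/(4\sigma_0)$, where $\sigma_0>0$. Then for $0<\lambda<1$ we have, on $\overline B_z(2\ell)$,
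\[
w(\cdot,\tau)\le\frac{r^2}{4(\sigma_0+\lambda\tau)}+\gamma\tau,\qquad
\gamma=\frac N{2\sigma_0}+\frac{b^2}{4(1-\lambda)}+\frac{6N^2}{\lambda\ell^2}.
\]
\end{lemma}

\begin{proof}
For $0\le s\le\tau$ put $\sigma=\sigma_0+\lambda s$, $p=r/(2\sigma)$ and
\[
\Phi=\frac{r^2}{4\sigma}+\psi(r)+\gamma s,\qquad \psi(r)=-\frac2\lambda\log\cos\frac{\pi(r-2\ell)_+}{2\ell}.
\]
The function $\psi$ is locally $C^{1,1}$ on $[0,3\ell)$, is nondecreasing, vanishes on $[0,2\ell]$, and satisfies $\psi''\le5/(\lambda\ell^2)+\lambda\psi'^2/2$. We have $\partial_s\Phi=\gamma-\lambda p^2$ and, by \eqref{lap},
\[
\Delta_f\Phi\le\frac N{2\sigma_0}+b(p+\psi')+\psi''+\frac N{2\ell}\psi'.
\]
Also $|\nabla\Phi|^2\ge(1-\lambda)(p+\psi')^2+\lambda p^2+\lambda\psi'^2$. Therefore
\begin{align*}
\partial_s\Phi-\Delta_f\Phi+|\nabla\Phi|^2\ge\gamma&-\frac N{2\sigma_0}+\big[(1-\lambda)(p+\psi')^2-b(p+\psi')\big]\\
&-\frac5{\lambda\ell^2}+\Big[\frac\lambda2\psi'^2-\frac N{2\ell}\psi'\Big]\ge0.
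\end{align*}
Thus $e^{-\Phi}$ is a Lipschitz weak subsolution. It vanishes at $r=3\ell$ and is at most $u$ at $s=0$. The maximum principle gives $w\le\Phi$.
\end{proof}

For the diagonal we need a quantitative form of Brooks' bound \cite{Br} on the bottom of the spectrum; see \cite{CG} for related estimates. Its proof uses finite propagation speed, as in \cite{CGT}, and needs no curvature assumption.

\begin{lemma}\label{return}
Let $B=B_x(r)$, $\ell>0$ and $\Theta=\log\big(8V_f(B_x(r+\ell))/V_f(B)\big)$. Then
\[
\int_B\int_BH(z,z',t)\,d\mu(z)\,d\mu(z')\ge V_f(B)\exp\Big(-\Theta-\frac{\Theta^2t}{4\ell^2}\Big).
\]
\end{lemma}

\begin{proof}
Let $\alpha=\Theta/(2\ell)$ and $h=V_f(B)^{-1/2}\mathbf 1_B$, and let $\nu$ be the spectral probability measure of $-\Delta_f$ associated with $h$. The function $U_s=\cos\big(s\sqrt{-\Delta_f-\alpha^2}\big)h$ solves $\partial_s^2U=\Delta_fU+\alpha^2U$, so it is supported in $\overline B_x(r+s)$. Integrating the equation over $M$ gives $\int U_s\,d\mu=\cosh(\alpha s)V_f(B)^{1/2}$. By the Cauchy-Schwarz inequality and the spectral theorem,
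\[
8e^{-\Theta}\cosh^2(\alpha\ell)\le\|U_\ell\|_2^2\le\cosh^2(\alpha\ell)\,\nu([0,\alpha^2])+1.
\]
Since $\cosh^{-2}(\alpha\ell)\le4e^{-\Theta}$, we get $\nu([0,\alpha^2])\ge4e^{-\Theta}$. Hence $\int h\,e^{t\Delta_f}h\,d\mu\ge e^{-\Theta-\alpha^2t}$.
\end{proof}

\section{Li-Yau gradient estimate for the $f$-heat equation}\label{gradient}

We prove a more general statement, in which $N$ need not be related to $f$.

\begin{theorem}\label{general}
Let $\Omega\subset M$ be a bounded open set, $N\ge1$, $\kappa\ge0$ and $b=\sqrt{(N-1)\kappa}$. Assume that $\Ric_f\ge-\kappa$ on $\Omega$, and that \eqref{lap} holds on every ball contained in $\Omega$, with $r$ the distance to its center. If $B_x(R)\subset\Omega$ and $u$ is a positive solution on $B_x(R)\times(0,T)$, then at $(x,t)$, for $0<t<T$ and $0<\epsilon<1$,
\[
(1-\epsilon)\frac{|\nabla u|^2}{u^2}-\frac{\partial_tu}u\le c\Big[\frac Nt+\frac1\epsilon\Big(N\kappa+\frac{N^2}{R^2}\Big)\Big].
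\]
\end{theorem}

\begin{proof}
Let $\theta\le1/12$ be a small absolute constant, to be fixed at the end. The constants $c$ in this proof do not depend on $\theta$. It suffices to treat a fixed $\epsilon\le\theta$. For a solution $u=e^{-w}$ write
\[
Z=\partial_tw+(1-\epsilon)|\nabla w|^2=\Delta_fw-\epsilon|\nabla w|^2.
\]
We say that $P(\Lambda)$ holds if
\[
Z(x,t)\le\frac\Lambda t+E,\qquad E=\frac1{\theta^4\epsilon}\Big(\Lambda\kappa+\frac{\Lambda^2}{R^2}\Big),
\]
for \emph{all} $x,R,T,u,t$ as in the theorem.

On the bounded set $\Omega$ we have $\Ric_f-df\otimes df\ge-\kappa'$ for some finite $\kappa'\geq0$. Under this condition the local Li-Yau estimate in dimension $n+1$ (\cite{LY}; see \cite{XL,YL} for $\Delta_f$) states that
\[
Z(x,t)\le C(n,\epsilon)\,(t^{-1}+R^{-2}+\kappa').
\]
Since $R\le\operatorname{diam}\Omega$, the property $P(\Lambda)$ holds for some finite $\Lambda$. We will show that
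\begin{equation}\label{claim}
P(\Lambda)\ \text{ and }\ \Lambda\ge\theta^{-2}N\quad\Longrightarrow\quad P(0.95\Lambda).
\end{equation}
Finitely many applications of \eqref{claim} give $P(\theta^{-2}N)$, which proves the theorem.

\smallskip
\emph{Step 1: Normalization.} Assume the hypothesis of \eqref{claim}. Fix $x,R,u,t$ and let $G=|\nabla w|(x,t)$. All our statements are invariant under parabolic rescaling, so we may assume that
\[
\epsilon G^2+\Lambda/t+E=\Lambda.
\]
It is enough to prove $\Delta_fw(x,t)\le0.9\Lambda$. Indeed, this gives $Z(x,t)\le0.9(\Lambda/t+E)$, and $0.9<0.95^2$. So we may assume $\Delta_fw(x,t)\ge0$.

Since $t>1$, we can translate time so that our point is $(x,1)$ and $u$ is defined for times $s\in(0,1]$. Put $\Gamma=\sqrt{\Lambda/\epsilon}$, $\ell=R/100$ and $B=B_x(99\ell)$. The normalization gives
\begin{equation}\label{norm}
\epsilon G^2+E\le\Lambda,\qquad G\le\Gamma\le100\,\theta^2\ell,\qquad\kappa\le\theta^4\epsilon,\qquad N\le\theta^2\Lambda\le\theta^2\Gamma^2.
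\end{equation}
Applying $P(\Lambda)$ on balls of radius $\ell$, we find
\begin{equation}\label{apriori}
Z\le S:=2\cdot10^4\Lambda\quad\text{on }B\times[0.1,1].
\end{equation}

\smallskip
\emph{Step 2: Averages along the bridge.} Let $H_B$ be the Dirichlet heat kernel of $B$. For $0.1\le s<1$ define
\[
\rho(y,s)=\frac{u(y,s)H_B(x,y,1-s)}{u(x,1)},\qquad\langle Y\rangle=\int_BY(\cdot,s)\rho(\cdot,s)\,d\mu.
\]
We have $\partial_s\rho=-e^f\operatorname{div}\big(e^{-f}(2\rho\nabla w+\nabla\rho)\big)$. So if $Y$ is locally Lipschitz and supported in a fixed compact subset of $B$, then for almost every $s$,
\begin{equation}\label{deriv}
\frac d{ds}\langle Y\rangle=\big\langle\partial_sY+\nabla Y\cdot(2\nabla w+\nabla\log\rho)\big\rangle.
\end{equation}
A nonnegative supersolution dominates the Dirichlet solution with the same initial value. Hence
\begin{equation}\label{super}
\langle Y\rangle\le Y(x,1)\quad\text{if $uY$ is a nonnegative supersolution on }B\times[0.1,1].
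\end{equation}
In particular $\langle1\rangle\le1$.

Let $Y_0=S-\partial_sw$. Then $uY_0=Su+\partial_su$ is a solution, $Y_0\ge(1-\epsilon)|\nabla w|^2$ by \eqref{apriori}, and $Y_0(x,1)\le S+G^2$. By \eqref{super} and \eqref{norm},
\begin{equation}\label{energy}
\langle|\nabla w|^2\rangle\le G^2+c\Lambda\le c\Gamma^2.
\end{equation}

Let $\eta=(1-d^2(x,\cdot)/\ell^2)_+^2$. Then $|\nabla\eta|\le4\sqrt\eta/\ell$, and $\Delta_f\eta\ge-4(N+b\ell)/\ell^2$ by \eqref{lap}. Since $b\le\Gamma$, we obtain from \eqref{deriv}, \eqref{energy} and \eqref{norm} that
\[
\frac d{ds}\langle\eta\rangle\le\frac{c\Gamma}\ell+\frac{4(N+b\ell)}{\ell^2}\le c\theta^2.
\]
As $\langle\eta\rangle\to1$ when $s\to1$, it follows that
\begin{equation}\label{mass}
\langle\eta\rangle\ge1-c\theta^2.
\end{equation}

Now we use the curvature bound. By the Bochner formula, $e^{-2\kappa s}|\nabla u|^2/u$ and $e^{-\kappa s}|\nabla u|$ are weak subsolutions. Hence \eqref{super} applies to the nonnegative functions
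\[
Y_1=Y_0-(1-\epsilon)e^{-2\kappa s}|\nabla w|^2,\qquad Y_2=k+Y_0/k-e^{-\kappa s}|\nabla w|,
\]
where $k=\Gamma/\theta$. We get
\begin{align*}
\langle\eta(S-Z)\rangle&\le\langle Y_1\rangle\le S-Z(x,1)+2\kappa G^2,\\
\langle\eta(k-|\nabla w|)\rangle&\le\langle Y_2\rangle\le k+(S+G^2)/k-e^{-\kappa}G.
\end{align*}
By \eqref{mass} and \eqref{norm}, these give $\langle\eta Z\rangle\ge Z(x,1)-c\theta\Lambda$ and $\langle\eta|\nabla w|\rangle\ge G-c\theta\Gamma$. Since $|\nabla w|^2\ge2G|\nabla w|-G^2$, the second bound implies $\epsilon\langle\eta|\nabla w|^2\rangle\ge\epsilon G^2-c\theta\Lambda$. Adding this to the first bound, and using \eqref{apriori} and \eqref{energy} for an estimate from above, we conclude that
\begin{equation}\label{Q}
\Delta_fw(x,1)-c\theta\Lambda\le Q(s):=\langle\eta\Delta_fw\rangle\le c\Lambda.
\end{equation}

\smallskip
\emph{Step 3: The Fisher information.} From now on $0.1\le s\le0.2$. Put
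\[
I(s)=\langle\eta|\nabla\log\rho|^2\rangle,\qquad\bar w=-\log H_B(x,\cdot,1-s).
\]
For $y\in B_x(\ell)$, the kernel $H_B(x,\cdot,\cdot)$ is a positive solution on $B_y(98\ell)\times(0,\infty)$. Applying $P(\Lambda)$ to it at time $1-s\ge4/5$ gives
\[
\Delta_f\bar w\le\epsilon|\nabla\bar w|^2+\tfrac54(\Lambda+E)\quad\text{on }B_x(\ell).
\]
Since $\nabla\log\rho=-\nabla w-\nabla\bar w$, we have $|\nabla\bar w|^2\le\frac54|\nabla w|^2+5|\nabla\log\rho|^2$. We integrate by parts and use \eqref{energy}, \eqref{norm} and $\epsilon\le\theta$:
\begin{align*}
I&=Q+\langle\eta\Delta_f\bar w\rangle-\langle\nabla\eta\cdot\nabla\log\rho\rangle\\
&\le Q+\tfrac54(\Lambda+E+\epsilon G^2)+c\theta\Lambda+5\theta I+4\sqrt I/\ell\\
&\le Q+\tfrac52\Lambda+c\theta\Lambda+6\theta I.
\end{align*}
Together with \eqref{Q}, this shows that
\begin{equation}\label{I}
I\le c\Lambda\qquad\text{and}\qquad I\le Q+\tfrac52\Lambda+c\theta\Lambda.
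\end{equation}

\smallskip
\emph{Step 4: A Harnack inequality with small error.} We claim that
\begin{equation}\label{small}
w(y,s)\le w(z,s')+\frac{d^2(y,z)}{4(1-2\theta\epsilon)(s-s')}+c\theta\Lambda
\end{equation}
for $y,z\in\overline B_x(\ell)$ and $0.1\le s'<s\le0.2$. Let $\tau=s-s'$. Integrating \eqref{apriori} along minimal geodesics from $z$ gives
\[
w(\cdot,s'+\theta\tau)\le w(z,s')+\theta S+\frac{d^2(z,\cdot)}{4(1-\epsilon)\theta\tau}\quad\text{on }\overline B_z(3\ell).
\]
Apply Lemma \ref{barrier} to a constant multiple of $u$ during the remaining time $(1-\theta)\tau$, with $\sigma_0=(1-\epsilon)\theta\tau$ and $\lambda=1-\theta\epsilon$. We have $\sigma_0+\lambda(1-\theta)\tau\ge(1-2\theta\epsilon)\tau$ and, by \eqref{norm},
\[
\gamma\tau\le\frac N\theta+\frac{N\kappa}{4\theta\epsilon}+\frac{12N^2}{\ell^2}\le c\theta\Lambda.
\]
This proves \eqref{small}.

\smallskip
\emph{Step 5: Conclusion.} On $B_x(\ell)\times(0.1,0.2)$ define the Hopf-Lax envelope
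\[
\phi(y,s)=\inf\Big\{w(z,s')+\frac{d^2(y,z)}{4(1-2\theta\epsilon)(s-s')}:\ z\in\overline B_x(\ell),\ 0.1\le s'<s\Big\},
\]
and let $\zeta=w-\phi$. Taking $z=y$ and $s'\to s$ shows that $\zeta\ge0$, while \eqref{small} shows that $\zeta\le c\theta\Lambda$.

By compactness, $\phi$ is continuous. At each point either $\phi=w$, or the infimum is attained with $d(y,z)/(s-s')$ bounded in terms of the Lipschitz constant of $w$. So $\phi$ is everywhere touched from above by functions of uniformly bounded slope, and is therefore locally Lipschitz. The triangle inequality gives
\[
\phi(y',s+h)\le\phi(y,s)+\frac{d^2(y,y')}{4(1-2\theta\epsilon)h}\qquad(h>0).
\]
Hence $\partial_s\phi+(1-2\theta\epsilon)|\nabla\phi|^2\le0$ almost everywhere. Substituting $\phi=w-\zeta$ and using the equation for $w$, we find
\[
\partial_s\zeta+2\nabla w\cdot\nabla\zeta\ge\Delta_fw-4\theta\epsilon|\nabla w|^2+(1-4\theta\epsilon)|\nabla\zeta|^2.
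\]

Now take $Y=\eta\zeta$ in \eqref{deriv} and complete the square in $\nabla\zeta$. This gives
\begin{align*}
\frac d{ds}\langle\eta\zeta\rangle
&\ge Q-4\theta\epsilon\langle|\nabla w|^2\rangle-\frac I{4(1-4\theta\epsilon)}-\frac{c\theta\Lambda}\ell\big(\langle|\nabla w|\rangle+\sqrt I\,\big)\\
&\ge Q-\tfrac14I-c\theta\Lambda\\
&\ge\tfrac34\Delta_fw(x,1)-\tfrac58\Lambda-c\theta\Lambda.
\end{align*}
The second line uses \eqref{norm}, \eqref{energy} and $I\le c\Lambda$. The third uses \eqref{I} and \eqref{Q}. Since $0\le\langle\eta\zeta\rangle\le c\theta\Lambda$, integration over $(0.1,0.2)$ yields
\[
\Delta_fw(x,1)\le\big(\tfrac56+c\theta\big)\Lambda.
\]
For a small absolute $\theta$, the right side is at most $0.9\Lambda$. This proves \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LYthm}]
By Lemma \ref{comp}, Theorem \ref{general} applies to $\Omega=B_o(2R)$ with $N=n+4A$. Using balls of radius $R/2$, we get \eqref{LYeq}. Let $\tau=t-s$. Integrating \eqref{LYeq} along the geodesic gives
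\begin{equation}\label{Har0}
\log\frac{u(x,s)}{u(y,t)}\le\frac{d^2}{4(1-\epsilon)\tau}+cN\log\frac ts+\frac{c\beta^2\tau}\epsilon.
\end{equation}
The choice $\epsilon=\beta\tau/(d+\beta\tau)$, or $\epsilon=1/2$ if $d=0$, gives \eqref{Har}.
\end{proof}

\section{Gaussian bounds for the $f$-heat kernel}\label{kernel}

In this section we assume the hypotheses of Theorem \ref{main} and use the notation \eqref{notation}, with $\beta$ as in Theorem \ref{LYthm}. We fix $0<\delta<1/4$, and $C$ denotes constants depending only on $n$ and $\delta$. We first sharpen the curvature terms in the Harnack inequality.

\begin{proposition}\label{Har2}
Let $u$ be a positive solution on $M\times(0,\infty)$, let $0<s<t$, and put $\tau=t-s$. Then
\[
\log\frac{u(x,s)}{u(y,t)}\le(1+c\delta)\frac{(d+b\tau)^2}{4\tau}+cN\log\frac ts+C\Big(N+\frac{N^2\tau}{R^2}\Big).
\]
\end{proposition}

\begin{proof}
Suppose first that $d\le R$, and let $w=-\log u$. By \eqref{Har0} with $\epsilon=1/2$,
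\[
w(\cdot,s+\delta\tau)\le w(x,s)+\frac{d^2(x,\cdot)}{2\delta\tau}+cN\log\frac ts+c\delta\beta^2\tau\quad\text{on }\overline B_x(3R/2).
\]
Apply Lemma \ref{barrier} during the remaining time $(1-\delta)\tau$, with
\[
\ell=\frac R2,\qquad\sigma_0=\frac{\delta\tau}2,\qquad\lambda=\delta+(1-2\delta)\frac d{d+b\tau}.
\]
(If $d+b\tau=0$, take $\lambda=1/2$.) For this choice, $\lambda\ge\delta$ and
\[
\frac{d^2}{4\lambda(1-\delta)\tau}+\frac{b^2\tau}{4(1-\lambda)}\le\frac{(d+b\tau)^2}{4(1-\delta)(1-2\delta)\tau}.
\]
The other two terms of $\gamma\tau$ contribute at most $N/\delta+24N^2\tau/(\delta R^2)$. Since $\beta^2\le2b^2+N^2/R^2$, the estimate follows.

If $d>R$, divide the geodesic and the interval $[s,t]$ into $\lceil d/R\rceil$ equal parts, and add the estimates for the parts. The only new term is $CNd/R$, which is at most $\delta d^2/\tau+CN^2\tau/R^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
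Put
\[
\ell=\min\{\sqrt{Nt},R\},\qquad r=\min\{\delta\ell/N,K^{-1/2}\}.
\]
Then $r\le\delta\min\{\sqrt t,R\}$ and $\beta^2r^2\le nN$. Applying \eqref{Har} in each variable of $H$, we get, for $z\in B_x(r)$ and $z'\in B_y(r)$,
\begin{equation}\label{shift}
e^{-CN}H(z,z',t-2r^2)\le H(x,y,t)\le e^{CN}H(z,z',t+2r^2).
\end{equation}

\emph{Upper bound.} Davies' integral estimate (see \cite[Lemma 3.1]{WW1}) states that
\[
\int_{B_1}\int_{B_2}H(z,z',s)\,d\mu\,d\mu\le\sqrt{V_f(B_1)V_f(B_2)}\;e^{-d^2(B_1,B_2)/4s}
\]
for bounded sets $B_1,B_2$. Together with \eqref{shift} it gives
\[
H(x,y,t)\le\frac{e^{CN}}{\sqrt{V_f(B_x(r))V_f(B_y(r))}}\exp\Big(-\frac{(d-2r)_+^2}{4(1+\delta)t}\Big).
\]
Here $(d-2r)_+^2\ge(1-\delta)d^2-4r^2/\delta$. If $t\le R^2$, then $\ell\ge\sqrt t$ and so $\sqrt t/r\le N/\delta+\sqrt{Kt}$. By \eqref{vol}, replacing $r$ by $\sqrt t$ in the two volumes costs a factor at most $e^{C(N+\sqrt{Kt})}$. For small $\delta$ this proves \eqref{upper}.

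\emph{Lower bound on the diagonal.} We use Lemma \ref{return} with the above $r$ and $\ell$. Since $r+\ell\le2R$, \eqref{vol} gives
\[
\Theta\le\log8+2A+a\ell+n\log\big(1+N/\delta+\sqrt K\,\ell\big)\le(1+\delta)a\ell+CN.
\]
Moreover $a\ell\le\delta a^2t+N/\delta$ and $N^2t/\ell^2\le N+N^2t/R^2$. Lemma \ref{return} and \eqref{shift} with $y=x$ now show that, for all $t>0$,
\begin{equation}\label{diag}
H(x,x,t)\ge\frac1{V_f(B_x(\sqrt t))}\exp\Big[-(1+c\delta)\frac{a^2t}4-C\Big(N+\frac{N^2t}{R^2}\Big)\Big].
\end{equation}

\emph{Lower bound off the diagonal.} Let $d>0$ and $q=2\sqrt{A\kappa}$, so that $b^2=a^2+q^2$ and $b\le a+q$. Choose
\[
\tau=\min\{(1-\delta)t,\ d/q\},\qquad s=t-\tau\ge\delta t,
\]
where $d/q=\infty$ if $q=0$. Then
\[
\frac{a^2s}4+\frac{(d+b\tau)^2}{4\tau}=\frac{a^2t}4+\frac{bd}2+\frac{d^2}{4\tau}+\frac{q^2\tau}4\le\frac{(d+at)^2}{4(1-\delta)t}+qd.
\]
Combine \eqref{diag} at time $s$ with Proposition \ref{Har2} for $u=H(x,\cdot,\cdot)$. Since $V_f(B_x(\sqrt s))\le V_f(B_x(\sqrt t))$, we obtain \eqref{lower} when $\delta$ is small in terms of $\epsilon$.
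\end{proof}

\begin{proof}[Proof of Corollary \ref{equiv}]
Statement $(a_N)$ gives \eqref{lap} with $b=0$. Apply Theorem \ref{general} with $\kappa=0$, and let first $R\to\infty$ and then $\epsilon\to0$. This proves $(b_{cN})$.

Conversely, $(b_N)$ gives $\Delta_f(-4t\log H(z,\cdot,t))\le2N$. By Theorem \ref{main}, $-4t\log H(z,\cdot,t)\to d^2(z,\cdot)$ locally uniformly as $t\to0$. Passing to the limit gives $(a_N)$. The last assertion follows from Lemma \ref{comp}.
\end{proof}

\section{Sharpness of the estimates}\label{sharp}

Write $P_t=e^{t\Delta_f}$ and
\[
D=-\log\big(H(x,y,t)\,V_f(B_x(\sqrt t))\big).
\]
Inequality \eqref{lower} is an upper bound for $D$, and each example below isolates one of its terms. When $f$ is bounded on $M$, we let $R\to\infty$.

\begin{example}[The leading term]
Take hyperbolic space of curvature $-K$ and $f=0$. By the estimates of Davies and Mandouvalos \cite{DM}, if $t\to\infty$ with $d/t$ fixed, then $D=(d+at)^2/(4t)+O(\sqrt t)$. So the leading term cannot be improved for any value of $d/t$.
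\end{example}

\begin{example}[The term $A^2t/R^2$]
Take the steady soliton $\mathbb R^n$ with $f=\lambda x_1$, $\lambda>0$, as in \cite{WW}. Here $K=0$, $A=4\lambda R$ and $H(0,0,t)=(4\pi t)^{-n/2}e^{-\lambda^2t/4}$. For $x=y=0$, $t\ge R^2$ and large $A$,
\[
D\ge\frac{\lambda^2t}4-\lambda\sqrt t-C(n)\ge\frac{A^2t}{128R^2}.
\]
Moreover, for the solution $u=e^{px_1+(p^2-\lambda p)t}$ with $p=\lambda/(2\epsilon)$, the left side of \eqref{LYeq} equals $A^2/(64\epsilon R^2)$. So the term $N^2/(\epsilon R^2)$ in \eqref{LYeq} is also needed.
\end{example}

\begin{example}[The term $A$]\label{cigar}
The cigar soliton $g=dr^2+\tanh^2r\,d\vartheta^2$, $f_0=-2\log\cosh r$, with tip $o$, satisfies $\Ric=-\nabla^2f_0\ge0$. For large $A$, let $\chi$ be a smooth convex function with $\chi(s)=s$ for $s\ge1-A$ and $\chi(s)=-A$ for $s\le-1-A$. Then $f=\chi(f_0)$ has oscillation $A$, and
\[
\Ric_f=(1-\chi')\Ric+\chi''\,df_0\otimes df_0\ge0.
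\]
The function $U=e^{f_0/2}$ satisfies
\[
\Delta_fU=\big(-2+\tanh^2r+2(1-\chi')\tanh^2r\big)U\le-U+4e^{-A/2}.
\]
Hence $P_tU\le e^{-t}+4e^{-A/2}$. On $B_o(2)$ the space does not depend on $A$, so \eqref{Har} gives $H(o,o,A)\le cP_{A+1}U(o)\le ce^{-A/2}$. Also $V_f(B_o(\sqrt A))\le ce^{2\sqrt A}$. Thus $D\ge A/4$ for $x=y=o$, $t=A$ and $A$ large. The same holds for the product with $\mathbb R^{n-2}$.

On that product, $\Delta_fr=2\coth2r\ge2$ at $r=(A-1)/2$, and so $\Delta_f\,d^2(o,\cdot)\ge2(n-2+A)$ there. By Corollary \ref{equiv}, $(b_N)$ fails for $N<n-2+A$.
\end{example}

\begin{example}[The term $\sqrt{AK}\,d$]
On $\mathbb R^n$ let $f=\frac A2\cos(x_1/\sqrt A)$. Then $\osc f=A$ and $\Ric_f\ge-1/2$, so we may take $K=1$. In the variable $x_1$, put $\xi=\min\{f',0\}$ and $U=\exp\int_0^{x_1}\xi$. Then $\Delta_fU=\xi'U\le U/2$ weakly, so $P_tU\le e^{t/2}U$.

Let $d=2\pi j\sqrt A$ with $j\in\mathbb N$, so that $U(d)=e^{-jA}$. By \eqref{Har} near the origin, the one-dimensional heat kernel from $0$ to $d$ at a time $t\ge1$ is at most
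\[
C(A)P_{t+1}U(d)\le C(A)\exp\Big(\frac t2-\frac{\sqrt A\,d}{2\pi}\Big).
\]
Take $x=0$, $y=(d,0,\dots,0)$ and $t=10d/\sqrt A$. For fixed $A$, as $j\to\infty$,
\[
D-2\cdot\frac{(d+at)^2}{4t}\ge\Big(\frac1{2\pi}-\frac1{10}-\frac{5+10a^2}A\Big)\sqrt A\,d-O(\log d).
\]
For large $A$, the right side eventually exceeds $\sqrt A\,d/20$. So the term $\sqrt{AK}\,d$ is needed in \eqref{lower}, even for $\epsilon=1$.
\end{example}

\end{document}
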